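\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth 20mm \advance\oddsidemargin -10mm
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\PP}{\mathrm{P}}

\title{On matrix Painlev\'e systems with two non-commuting constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isomonodromic Lax pairs are constructed for polynomial matrix systems of Painlev\'e-6 and Garnier type, and for two Painlev\'e-4 hierarchies. Each system contains two non-commuting matrix constants, and all its solutions are meromorphic. The system $\PP_4^2$ of Bobrova and Sokolov is the first member of one hierarchy and a limit of the Painlev\'e-6 system. Their system $\PP_4^1$ acquires a second constant. Its two known Lax pairs are shown not to be gauge equivalent.
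\end{abstract}

\section{Introduction}

The Painlev\'e--Kovalevskaya test selects three non-equivalent matrix versions of the Painlev\'e-4 system \cite{BS1}. One of them, $\PP_4^0$, is Hamiltonian. The other two are
\begin{equation}\tag*{$\PP_4^1$}
\begin{cases}
u'=-u^2+2uv-2zu+h,\\
v'=-v^2+2uv+2zv+h+\gamma,
\end{cases}
\end{equation}
\begin{equation}\tag*{$\PP_4^2$}
\begin{cases}
u'=-u^2+2uv-2zu+h_2,\\
v'=-v^2+3uv-vu+2zv+h_1u+2h_2+\gamma,
\end{cases}
\qquad [h_2,h_1]=-2h_1 .
\end{equation}
The unknowns and the constants $h,h_1,h_2$ are complex $n\times n$ matrices, and $\gamma\in\mathbb C$. Numbers are identified with scalar matrices throughout.

Bobrova and Sokolov \cite{BS2} found representations
\begin{equation}\label{lax}
A_z=B_\zeta+[B,A]
\end{equation}
for the three systems by the method of undetermined coefficients, and degenerated them to the matrix Painlev\'e-2 equations of \cite{AS}. They expected their two pairs for $\PP_4^1$ to be gauge equivalent. They also proposed to look for systems of type $\PP_6$ with such degenerations, and for higher order analogs.

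Systems of type $\PP_6$ with scalar coefficients, the first of which is due to Kawakami \cite{K}, have since been classified under various assumptions \cite{BS3,BS4,BS5}. One matrix constant was inserted into Hamiltonian systems of types $\PP_3'$ and $\PP_5$ in \cite{BS4}. Other non-abelian systems arise from lattices \cite{Ad,AK}, and matrix $\PP_4$ hierarchies are studied in \cite{GP}. To our knowledge, no Painlev\'e-6 system, Garnier system or $\PP_4$ hierarchy with a pair of constants like $h_1,h_2$ has been published. This paper constructs such systems.

In Section \ref{s4} we obtain two hierarchies with Lax pairs. Each has a member with $2d-2$ matrix unknowns for every $d\ge2$. One starts with $\PP_4^2$. The other starts with the new system
\begin{equation}\tag*{$\widetilde\PP_4^1$}
\begin{cases}
u'=-u^2+2uv-2uvXu-2zu+h,\\
v'=-v^2+2uv+2vXuv+2zv+h+\gamma,
\end{cases}
\qquad [X,h]=2X,
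\end{equation}
which is $\PP_4^1$ for $X=0$. The same section answers the question on gauge equivalence in the negative.

In Section \ref{s6} we construct matrix Garnier systems in any number of variables, with constants $Z,\Theta$ such that $[Z,\Theta]=Z$. The simplest one is
\begin{equation}\tag*{$\PP_6^2$}
\left\{\begin{aligned}
t(t-1)u'={}&(u-1)(1-Z)v(u-t)+(u-t)w_1(u-1)+w_2(u-1)(u-t)\\
&+\theta_1(u-t)+t(\theta_2+1)(u-1),\\
t(t-1)v'={}&-v(2u-t-1)w_1-vw_2(u-t)+(\Theta-1)(w_2+\kappa-1)\\
&-\bigl(\theta_1+t(\theta_2+1)\bigr)v,
\end{aligned}\right.
\end{equation}
where $\theta_1,\theta_2,\kappa\in\mathbb C$, the prime is $d/dt$, and
\[
w_1=vu-Zv+\kappa-\Theta,\qquad w_2=v(u-1)-\Theta+1 .
\]

In Section \ref{smer} we prove that all these systems have the Painlev\'e property, for every $n$ and all admissible constants. The corresponding question for systems with scalar coefficients is among the open problems listed in \cite{BS3}. In Section \ref{slim} we degenerate $\PP_6^2$ to $\PP_4^2$, keeping both constants, and $\widetilde\PP_4^1$ to a new system of type $\PP_2$.

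The construction treats one constant as a matrix value of the spectral parameter. This idea is known in the theory of Darboux transformations \cite{Sa}. The closest earlier work is that of Adler and Sokolov \cite{AS}. They traced a constant in their equation $\PP_2^2$ to the linear problem $\psi''+v\psi+\psi c=0$, and their Lax pair contains a factor of the form $\zeta-\mathrm{const}$ with a matrix constant. Here the idea is applied directly to the isomonodromic problem, with the second constant playing the role of an eigenvalue.

\section{Matrix values of the spectral parameter}

We denote the spectral parameter by $\lambda$ and put $L=\sigma\lambda A$, where $\sigma\neq0$ is a number. The Lax equation with time $t$ becomes $\Omega=0$, where
\[
\Omega=L_t-\sigma\lambda B_\lambda-[B,L].
\]
Both $L$ and $B$ are $2\times2$ matrices with $n\times n$ entries, holomorphic at $\lambda=0$.

Let $[Z,\Theta]=\sigma Z$. Then $\tr Z^k=0$ for all $k\geq 1$, so $Z$ is nilpotent. For a holomorphic germ $p=\sum p_k\lambda^k$ with $n\times n$ coefficients, define
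\[
p(Z)=\sum Z^kp_k .
\]
The germs $(\lambda-Z)q$ form a right ideal. We write $\equiv$ for congruence modulo this ideal, and apply it to rows entrywise. Since $\lambda-Z$ divides $\lambda^k-Z^k$, we have $p\equiv p(Z)$. Moreover, $p\equiv0$ if and only if $p(Z)=0$. In particular, a constant congruent to zero is zero.

\begin{lemma}\label{lem}
Let $r$ be a row independent of $\lambda$, and let $Z_t=0$ and $\Theta_t=\sigma\nu Z$ with $\nu\in\mathbb C$. Suppose that at some $t$
\[
N=rL-\Theta r\equiv0,\qquad N_1=r_t+r(B-\nu\lambda)\equiv0 .
\]
Then $N_t\equiv r\Omega$ at this $t$.
\end{lemma}

\begin{proof}
Put $\mathfrak d=\sigma\lambda\partial_\lambda-\Theta$. The commutation relation gives
\[
\mathfrak d\bigl((\lambda-Z)q\bigr)=(\lambda-Z)(\mathfrak dq+\sigma q),
\]
so $\mathfrak d$ preserves the ideal. As $r_t$ does not depend on $\lambda$, we have $N_t=r_tL+rL_t-\sigma\nu Zr+\mathfrak d r_t$. Substituting $r_t=N_1-r(B-\nu\lambda)$, we get
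\[
N_t=r\Omega-N(B-\nu\lambda)+N_1L+\mathfrak dN_1+\sigma\nu(\lambda-Z)r .
\]
The last four terms are congruent to zero.
\end{proof}

The condition $N\equiv0$ reads $(rL)(Z)=\Theta r$. It says that $r$ is a left eigenvector of $L$ at $\lambda=Z$. We use it to express some entries of $L$ through the others.

\section{Isomonodromic Lax pairs for systems of type $\PP_4$}\label{s4}

\subsection{Systems of arbitrary order}

In this section $\sigma=2$ and $E=\diag(1,0)$. Fix $d\ge2$, a number $\gamma$, and a scalar polynomial
\[
\varphi=\sum_{k=1}^d\varphi_k\lambda^k,\qquad \varphi_d=-1,\quad \varphi_1=2z,
\]
whose other coefficients are constant. Consider the matrices
\[
L=\sum_{k=0}^dL_k\lambda^k=\begin{pmatrix}a&b\\c&e\end{pmatrix},\qquad L_d=-E,\quad c_{d-1}=-1,
\]
where $a=\sum a_k\lambda^k$, and similarly for $b,c,e$. The equation
\begin{equation}\label{ric}
2\lambda\rho_\lambda=c+e\rho-\rho a-\rho b\rho
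\end{equation}
has a unique formal solution $\rho=\sum_{j\ge1}\rho_j\lambda^{-j}$. Indeed, its coefficient at $\lambda^{d-j}$ expresses $\rho_j$ as a polynomial in the earlier $\rho_i$, in $c_{d-j}$, and in the entries of the $L_k$ with $k>d-j$. In particular, $\rho_1=1$. The gauge transformation with matrix $S=\left(\begin{smallmatrix}1&0\\ \rho&1\end{smallmatrix}\right)$ gives
\begin{equation}\label{tri}
S^{-1}LS-2\lambda S^{-1}S_\lambda=\begin{pmatrix}\Lambda_1&b\\0&\Lambda_2\end{pmatrix},\qquad \Lambda_1=a+b\rho,\quad\Lambda_2=e-\rho b .
\end{equation}
We require that
\begin{equation}\label{inf}
\Lambda_1=\varphi+\gamma+O(\lambda^{-1}),\qquad \Lambda_2=O(1).
\end{equation}
Put $H=h+\gamma$, $\Theta=\varphi(Z)+H$ and $r=(1,-u)$. The remaining conditions come in two versions.

\medskip\noindent\textbf{Case 1.} The constants are $h$ and $X$, with $[X,h]=2X$, and $Z=HX$. We require that
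\begin{equation}\label{c1}
L_0=\bx\by,\qquad \bx=\begin{pmatrix}uv+H\\v\end{pmatrix},\qquad
\by=r-X\sum_{k=1}^dZ^{k-1}r(L_k-\varphi_k).
\end{equation}

\noindent\textbf{Case 2.} The constants are $h$ and $Z$, with $[Z,h]=2Z$. We require that
\begin{equation}\label{c2}
\Lambda_2=O(\lambda^{-1}),\qquad (rL)(Z)=\Theta r .
\end{equation}

In both cases $[Z,\Theta]=2Z$ and $\Theta_z=2Z$. In Case 1 we have $r\bx=H$ and, for any $L_0$,
\begin{equation}\label{eig}
(rL)(Z)-\Theta r=rL_0-H\by .
\end{equation}
Hence $(rL)(Z)=\Theta r$ holds in Case 1 as well.

\begin{theorem}\label{t4}
These conditions determine $L$ as a polynomial in $z$, the constants, and $2d-2$ free matrices:
\[
\text{Case 1: } u,\ v,\ c_1,\dots,c_{d-2},\ b_2,\dots,b_{d-1};\qquad
\text{Case 2: } u,\ c_0,\dots,c_{d-2},\ b_2,\dots,b_{d-1}.
\]
Put
\[
B=\lambda E+B_0,\qquad B_0=\begin{pmatrix}u&w\\1&k\end{pmatrix},\qquad w=-b_{d-1},\quad k=u+\varphi_{d-1}-c_{d-2}.
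\]
Let the free matrices satisfy the polynomial system
\begin{equation}\label{sys4}
\begin{aligned}
u'&=w-uk+Zu,& b_j'&=\bigl[(\lambda+u)b-bk+we-aw\bigr]_j,\\
v'&=uv+H+kv+vXuv,& c_j'&=\bigl[a-e+kc-c(\lambda+u)\bigr]_j,
\end{aligned}
\end{equation}
where $[\,\cdot\,]_j$ is the coefficient at $\lambda^j$ and the equation for $v$ is present in Case 1 only. Then
\begin{equation}\label{lax4}
L'=2\lambda B_\lambda+[B,L].
\end{equation}
Conversely, \eqref{lax4} implies \eqref{sys4} wherever $c_0$ is invertible.
\end{theorem}

\begin{proof}
\emph{Solving the conditions.} For $i\geq1$, conditions \eqref{inf} give
\[
a_i=\varphi_i-\sum_{j>i}b_j\rho_{j-i},\qquad e_i=\sum_{j>i}\rho_{j-i}b_j .
\]
By descending induction, $a_i$ and $e_i$ are polynomials in the $b_j,c_j$ with $j>i$. In particular, $a_{d-1}=\varphi_{d-1}$ and $e_{d-1}=0$. It follows from \eqref{ric} that $\rho_2=\varphi_{d-1}-c_{d-2}$, so $k=u+\rho_2$. The last condition on $\Lambda_1$ is
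\begin{equation}\label{a0}
a_0=\gamma-b_1-\sum_{j\ge2}b_j\rho_j ,
\end{equation}
where the sum does not contain $b_1$ or $L_0$.

In Case 1 the first entry $y_1$ of $\by$ does not contain $b_1$. So \eqref{a0} and $a_0=(uv+H)y_1$ determine $b_1$, and then \eqref{c1} gives $L_0$. In Case 2 the first component of $(rL)(Z)=\Theta r$ is
\begin{equation}\label{first}
a_0-uc_0+\sum_{i\ge1}Z^i(a_i-\varphi_i-uc_i)=H .
\end{equation}
Together with \eqref{a0} it determines $a_0$ and $b_1$. The condition on $\Lambda_2$ then gives $e_0$, and the second component gives $b_0$.

Thus the conditions are equivalent, by triangular elimination, to the equations of a graph over the free variables. At a point of this graph define a velocity as follows: $\dot z=1$, $\dot L=2\lambda E+[B,L]$, and $\dot u,\dot v$ are given by \eqref{sys4}. On the free variables it agrees with \eqref{sys4}. To prove \eqref{lax4}, it suffices to check that this velocity preserves each condition to first order.

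\emph{Conditions at infinity.} The terms of degree $d$ in $\dot L$ cancel, since $w=-b_{d-1}$ and $c_{d-1}=-1$. Let $\epsilon^2=0$. Then $L+\epsilon\dot L$ is the gauge transform of $L$ by $1+\epsilon B$, and
\[
(1+\epsilon B)S=\begin{pmatrix}1&0\\ \rho+\epsilon\dot\rho&1\end{pmatrix}
\begin{pmatrix}1+\epsilon g_1&\epsilon w\\0&1+\epsilon g_2\end{pmatrix},
\]
where
\[
g_1=\lambda+u+w\rho,\qquad g_2=k-\rho w,\qquad \dot\rho=1+k\rho-\rho g_1 .
\]
Since $\rho_1=1$ and $k=u+\rho_2$, we have $\dot\rho=O(\lambda^{-2})$. Therefore $\rho+\epsilon\dot\rho$ is the solution of \eqref{ric} for $L+\epsilon\dot L$, and $\dot c_{d-1}=0$. Furthermore,
\[
\dot\Lambda_i=2\lambda (g_i)_\lambda+[g_i,\Lambda_i].
\]
As $\varphi+\gamma$ is scalar, $\dot\Lambda_1=2\lambda+O(\lambda^{-1})=\dot\varphi+O(\lambda^{-1})$. Also $\dot\Lambda_2$ is $O(1)$ in Case 1 and $O(\lambda^{-1})$ in Case 2.

\emph{The eigenvector condition.} The equation for $u$ says that
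\begin{equation}\label{rt}
\dot r+r(B-\lambda)=\bigl(0,(\lambda-Z)u\bigr)\equiv0 .
\end{equation}
By Lemma \ref{lem} with $\nu=1$ and $\Omega=0$, the relation $(rL)(Z)=\Theta r$ is preserved. This completes Case 2.

\emph{Condition \eqref{c1}.} Put
\begin{equation}\label{xy}
\dot\bx=B_0\bx+\bx Xuv,\qquad \dot\by=-\by B_0-Xuv\,\by .
\end{equation}
Then $\dot L_0=[B_0,L_0]=\dot\bx\by+\bx\dot\by$. Formula \eqref{rt} at $\lambda=0$ gives $\dot r\bx+r\dot\bx=-Zuv+HXuv=0$. The second entry of $\dot\bx$ is $\dot v$. Hence $\dot\bx$ is the derivative of the column in \eqref{c1}. Now differentiate \eqref{eig}, whose left side is preserved. We find that $H\dot\by$ equals $H$ times the derivative of the row in \eqref{c1}. This proves the claim for invertible $H$. The claim is a polynomial identity, and adding a number to $h$ preserves $[X,h]=2X$. So it holds for every $H$.

\emph{The converse.} Let \eqref{lax4} hold. The difference between the actual velocity and the one defined above is tangent to the graph and has $\delta z=0$, $\delta L=0$. Then \eqref{first} gives $\sum_iZ^i\,\delta u\,c_i=0$. If $c_0$ is invertible, then $\delta u=-\sum_{i\ge1}Z^i\delta u\,c_ic_0^{-1}$, and iteration gives $\delta u=0$ because $Z$ is nilpotent. In Case 1, $c_0=vy_1$ then gives $\delta v=0$.
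\end{proof}

For $n=1$ we have $X=Z=0$. The linear problem is then the one with a regular point at zero and an irregular point at infinity that underlies the scalar $\PP_4$ hierarchy \cite{GJP}.

\subsection{Case $d=2$}

Here the Lax pair is
\[
B=\begin{pmatrix}\lambda+u&w\\1&u-c_0+2z\end{pmatrix},\qquad
L=\begin{pmatrix}-\lambda^2+2z\lambda&-w\lambda\\-\lambda&0\end{pmatrix}+L_0 .
\]
In Case 1 we get $c_0=v(1-Xu)$, $w=(uv+H)(1-Xu)-\gamma$, and
\[
L_0=\begin{pmatrix}uv+H\\v\end{pmatrix}\Bigl(1-Xu,\ \ -u+X(w+Zu-2zu)\Bigr).
\]
System \eqref{sys4} is then $\widetilde\PP_4^1$.

In Case 2, writing $c_0=v$, we get
\[
w=uv-Zu+h,\qquad L_0=\begin{pmatrix}w+\gamma&(Z-u)w-\Theta u\\v&-w\end{pmatrix},\qquad\Theta=-Z^2+2zZ+H .
\]
With $Z=-h_1/2$ and $h=h_2$, system \eqref{sys4} is $\PP_4^2$. After the change $\lambda=2\zeta$ and scalar shifts of $A$ and $B$, this is the pair that was found in \cite{BS2} from an ansatz with 57 coefficients.

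\begin{remark}
Since $L_0'=[B_0,L_0]$, the system $\widetilde\PP_4^1$ has the first integral
\[
\tr L_0-\tr H=\tr X\bigl(uv^2-u^2v-uvXuv-2zuv+hv-uH\bigr).
\]
It is non-constant whenever $X\neq0$. So for $X\ne0$ the exponents of the linear problem at $\lambda=0$ depend on the solution, while for $X=0$ they are fixed by the constants.
\end{remark}

\subsection{The two Lax pairs for $\PP_4^1$}

In both pairs of \cite[Section 2.2]{BS2}, the matrix $A$ has a simple pole at $\zeta=0$ and an irregular point at infinity. The residues are
\[
R_1=\frac12\begin{pmatrix}uv+h+\frac\gamma2&-uvu-(h+\gamma)u\\v&-vu-\frac\gamma2\end{pmatrix},\qquad
R_2=\frac12\begin{pmatrix}uv+\frac\gamma2&-u^2v-u(h+\gamma)\\v&-uv-h-\frac\gamma2\end{pmatrix}.
\]

\begin{proposition}
Let $n\ge2$. For any $h$ and $\gamma$, the two pairs are not related by a gauge transformation that is rational in $\zeta$ and depends arbitrarily on $z,u,v$. This remains true if one also allows scalar shifts of $A$ and $B$, a scaling of $\zeta$, and a change of $z,u,v$ and of the constants in the first pair.
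\end{proposition}

\begin{proof}
With $U=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ we have
\[
2U^{-1}R_1U=\begin{pmatrix}h+\frac\gamma2&0\\v&-\frac\gamma2\end{pmatrix},\qquad
2U^{-1}R_2U=\begin{pmatrix}\frac\gamma2&0\\v&-[u,v]-h-\frac\gamma2\end{pmatrix}.
\]
The eigenvalues of the monodromy around $\zeta=0$ are those of $\exp(2\pi iR_j)$. The listed transformations preserve their ratios. For the first pair these ratios depend on the constants only. For the second they include $\exp\pi i(\mu_1-\mu_2)$, where $\mu_1,\mu_2$ are eigenvalues of $[u,v]+h$. Every traceless matrix is a commutator, so this ratio takes infinitely many values on any open set of pairs $(u,v)$.
\end{proof}

\section{Isomonodromic Lax pairs for Garnier and $\PP_6$ systems}\label{s6}

\subsection{Systems in several variables}

Now let $\sigma=1$ and $[Z,\Theta]=Z$. Fix $m\geq2$ and numbers $\theta_1,\dots,\theta_m,\kappa$. The independent variables range over
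\[
\mathcal T=\{t\in\mathbb C^m:\ t_i\ne0,\ t_i\neq t_j\}.
\]
We write $\partial_j=\partial/\partial t_j$ and $\mathcal E=\sum t_j\partial_j$. The unknowns $P_i,Q_i$, $i=1,\dots,m$, are subject to
\begin{equation}\label{con}
\sum Q_i=1,\qquad \Theta+\sum P_iQ_i=\kappa .
\end{equation}
These relations have a polynomial solution. The $2m-2$ matrices $Q_i$ and $P_i-P_m$ with $i<m$ are free, and $P_m=\kappa-\Theta-\sum_{i<m}(P_i-P_m)Q_i$. Put
\[
k_j=(\kappa-1-P_j)Q_j,\qquad W_{ji}=t_j\theta_j+Q_j\bigl((t_i-Z)P_i-(t_j-Z)P_j\bigr),
\]
and consider the system
\begin{equation}\label{gar}
\begin{aligned}
t_j\partial_jP_i&=\frac{(P_i-P_j)W_{ji}}{t_i-t_j}-P_ik_j,&& i\neq j,\\
t_j\partial_jQ_i&=\frac{\bigl(t_i\theta_i+Q_i(t_i-Z)(P_j-P_i)\bigr)Q_j-W_{ji}Q_i}{t_i-t_j}+k_jQ_i,&& i\ne j,\\
\mathcal EP_i&=[\Theta,P_i],\qquad \mathcal EQ_i=[\Theta,Q_i].
\end{aligned}
\end{equation}
The last line defines $\partial_iP_i$ and $\partial_iQ_i$.

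\begin{theorem}\label{t6}
System \eqref{gar} preserves the relations \eqref{con}. On them it implies the Lax equations
\[
\partial_jL=\lambda\partial_\lambda B_j+[B_j,L],\qquad j=1,\dots,m,
\]
where
\[
L=\begin{pmatrix}\Theta&0\\0&0\end{pmatrix}+\sum_i\frac{\bx_i(\lambda)\,\by_i}{\lambda-t_i},\qquad
t_jB_j=\begin{pmatrix}0&0\\0&k_j\end{pmatrix}-\frac{\bx_j(\lambda)\,\by_j}{\lambda-t_j},
\]
\[
\bx_i(\lambda)=\begin{pmatrix}(\lambda-Z)P_i\\1\end{pmatrix},\qquad
\by_i=\bigl(Q_i,\ t_i\theta_i-Q_i(t_i-Z)P_i\bigr).
\]
The converse holds wherever all $Q_i$ are invertible.
\end{theorem}

\begin{proof}
Take a point satisfying \eqref{con} and compute $\Omega_j=\partial_jL-\lambda\partial_\lambda B_j-[B_j,L]$ by means of \eqref{gar}. Write $\bx_i=\bx_i(t_i)$, so that $\by_j\bx_i=W_{ji}$ and $\by_i\bx_i=t_i\theta_i$.

For $i\ne j$ put $t_j\beta=k_j-W_{ji}/(t_i-t_j)$. Then
\begin{equation}\label{par}
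\partial_j\bx_i=B_j(t_i)\bx_i-\bx_i\beta,\qquad \partial_j\by_i=\beta\by_i-\by_iB_j(t_i).
\end{equation}
Indeed, the first equation is the equation for $P_i$ multiplied by $t_i-Z$. The first component of the second is the equation for $Q_i$. Its second component follows because $\by_i\bx_i$ does not depend on $t_j$. By \eqref{par}, $\Omega_j$ has no pole at $\lambda=t_i$.

Relations \eqref{con} give $\sum k_j=\Theta-1$. Hence $\sum t_jB_j=D-L$ with $D=\diag(\Theta,\Theta-1)$, and
\[
\sum t_j\Omega_j=(\mathcal E+\lambda\partial_\lambda)L-[D,L].
\]
The derivation $\mathcal E+\lambda\partial_\lambda-\operatorname{ad}\Theta$ annihilates $P_i,Q_i,\Theta$ and fixes $\lambda,t_i,Z$. It therefore multiplies $L_{11},L_{12},L_{21},L_{22}$ by $0,1,-1,0$, respectively, and so does $\operatorname{ad}\diag(0,-1)$. Thus $\sum t_j\Omega_j=0$, and $\Omega_j$ has no pole at $\lambda=t_j$ either. Being bounded at infinity, it does not depend on $\lambda$.

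The second row of $L$ vanishes at infinity and $B_j(\infty)$ is upper triangular. So the second row of $\Omega_j$ is zero. For $r=(1,0)$ we have $rL-\Theta r\equiv0$ and $rB_j\equiv0$ identically. Lemma \ref{lem} with $\nu=0$ gives $r\Omega_j\equiv0$. Since $r\Omega_j$ is constant in $\lambda$, it is zero. Hence $\Omega_j=0$.

The $(1,1)$ entry of this equation at infinity shows that $\partial_j(\Theta+\sum P_iQ_i)$ is a commutator with $\kappa$, which is zero. The coefficient at $\lambda^{-1}$ in the $(2,1)$ entry gives
\[
t_j\partial_j\sum Q_i=Q_j+k_j-\kappa Q_j+P_jQ_j=0 .
\]
So \eqref{con} is preserved. Finally, the first column of the residue of $L$ at $t_i$ is $\bigl((t_i-Z)P_iQ_i,\,Q_i\bigr)^T$. It determines $P_i$ and $Q_i$ when $Q_i$ is invertible, which proves the converse.
\end{proof}

The matrix $A=L/\lambda$ is Fuchsian, with poles at $0,t_1,\dots,t_m,\infty$. For $n=1$ we obtain the usual linear problem of the Garnier system in $m-1$ variables. The compatibility of the $m$ flows \eqref{gar} is proved in Theorem \ref{tm}.

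\subsection{Case $m=2$}

Put $t_1=1$, $t_2=t$, and solve \eqref{con} by
\[
Q_1=\frac{u-1}{t-1},\quad Q_2=\frac{t-u}{t-1},\quad P_1=\kappa-\Theta+v(u-t),\quad P_2=\kappa-\Theta+v(u-1).
\]
Then
\[
W_{21}=t\theta_2+(u-t)w_1,\qquad W_{12}=\theta_1+(u-1)w_1,\qquad (t-1)k_2=w_2(u-t).
\]
Using $k_1+k_2=\Theta-1$, we find from \eqref{gar} that
\begin{gather*}
tP_1'=vW_{21}-P_1k_2,\qquad tP_2'=(\Theta-1)P_2-vW_{12}-P_2k_2,\\
t(t-1)^2Q_1'=\bigl(\theta_1+(u-1)(1-Z)v\bigr)(u-t)+W_{21}(u-1)+w_2(u-t)(u-1).
\end{gather*}
Since $u=1+(t-1)Q_1$ and $(t-1)v=P_2-P_1$, these equations give $\PP_6^2$. Its Lax pair is $(L,B_2)$.

For $n=1$ this is Okamoto's form of the general Painlev\'e-6 equation, with the Hamiltonian $\mathcal H$ given by
\begin{align*}
t(t-1)\mathcal H={}&u(u-1)(u-t)v^2+(\Theta-1)(\Theta-\kappa)u\\
&+\bigl[(\kappa-2\Theta+1)(u-1)(u-t)+\theta_1(u-t)+t(\theta_2+1)(u-1)\bigr]v .
\end{align*}
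For general $n$ the leading part of $\PP_6^2$ is the transpose of one of those listed in \cite[Proposition 3]{BS5}.

\section{Meromorphic solutions}\label{smer}

A Lax pair alone does not give the Painlev\'e property of these systems. The unknowns enter the diagonal of $B$, so passing to the usual isomonodromic gauge means solving a linear equation whose coefficients have poles. The eigenvector condition provides an explicit solution of this equation. The rest of the argument follows the classical method of \cite{M,FZ}.

\begin{theorem}\label{tm}
Let $n$ and the admissible constants be arbitrary.
\begin{itemize}
\item[\rm a)] System \eqref{gar}, \eqref{con} is completely integrable, and each of its solutions is meromorphic on the universal cover $\widetilde{\mathcal T}$ of $\mathcal T$. In particular, the solutions of $\PP_6^2$ are meromorphic on the universal cover of $\mathbb C\setminus\{0,1\}$.
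\item[\rm b)] Each solution of a system \eqref{sys4} is meromorphic on $\mathbb C$.
\end{itemize}
\end{theorem}

\subsection{Fuchsian case}

We use Malgrange's theorem \cite{M} (see also \cite[Chapter VI]{Sab}), which needs no non-resonance assumption. Let a Fuchsian system with poles $0,t_1^0,\dots,t_m^0,\infty$ be given. It extends to a flat connection on a holomorphic bundle over $\mathbb P^1\times\widetilde{\mathcal T}$, with logarithmic poles along $\lambda=0,t_i,\infty$. This bundle has a meromorphic frame, holomorphic and invertible near $t=t^0$ and equal to the given frame at $t^0$, in which the connection is
\[
\hat A\,d\lambda+\hat B,\qquad \hat A=\frac{\hat A_0}{\lambda}+\sum_{i=1}^m\frac{\hat A_i}{\lambda-t_i},\qquad \hat B=-\sum_{i=1}^m\frac{\hat A_i\,dt_i}{\lambda-t_i}.
\]
Here the $\hat A_i(t)$ are meromorphic on $\widetilde{\mathcal T}$ and solve the Schlesinger equations.

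Covariant derivatives along vector fields tangent to a polar hypersurface are holomorphic on the bundle. Since $\widetilde{\mathcal T}$ is simply connected, the following are therefore meromorphic on $\widetilde{\mathcal T}$ in Malgrange's frame:
\begin{itemize}
\item the Taylor coefficients at $\lambda=0$ of the solution of $d_t\Phi=\hat B\Phi$, $\Phi(\lambda,t^0)=1$;
\item the matrix $\Phi_i(t)$ of parallel transport from $t^0$ along the hypersurface $\lambda=t_i$, defined by the tangent fields $\partial_j$, $j\ne i$, and $\mathcal E+\lambda\partial_\lambda$.
\end{itemize}

\begin{proof}[Proof of {\rm a)}]
Fix initial data at $t^0$ and apply Malgrange's theorem to $A=L/\lambda$ at $t^0$. Along any short smooth path from $t^0$, system \eqref{gar} is an ordinary differential equation. Take its solution, put $B=\sum B_jdt_j$, and define the upper triangular matrix $G$ on the path by $dG=B(\infty)G$, $G(t^0)=1$. By Theorem \ref{t6}, $G^{-1}AG$ satisfies the Schlesinger equations along the path. So it equals $\hat A$, and $G^{-1}(B-B(\infty))G=\hat B$.

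Let $\hat r=(1,0)G$. Then
\[
d(\hat r\Phi)=(1,0)BG\Phi\equiv0 .
\]
Hence $\hat r\Phi\equiv(1,0)$, that is,
\[
\hat r=\bigl((1,0)\Phi^{-1}\bigr)(Z).
\]
Since $Z$ is nilpotent, this formula involves finitely many Taylor coefficients of $\Phi$. The relation $\sum Q_i=1$ reads $G_{22}\bigl(\sum t_i\hat A_i\bigr)_{21}=G_{11}$, which gives the remaining entry of $G$. Next,
\[
Q_i=t_i\bigl(G\hat A_iG^{-1}\bigr)_{21}.
\]
By \eqref{par} and the identity $\mathcal E\bx_i=D\bx_i-\bx_i(\Theta-1)$, the column space of $\bx_i$ is parallel along $\lambda=t_i$. Therefore
\[
(t_i-Z)P_i=\xi_1\xi_2^{-1},\qquad (\xi_1,\xi_2)^T=G\,\Phi_i\,\bx_i(t^0),
\]
where $\bx_i(t^0)$ is the initial value of $\bx_i$.

All matrices inverted in these formulas are invertible at $t^0$. So the formulas define functions $P_i,Q_i$ that are meromorphic on $\widetilde{\mathcal T}$, holomorphic near $t^0$, and independent of the path. They solve \eqref{gar} along every short path from $t^0$. Hence they solve it near $t^0$, and then everywhere by analytic continuation.
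\end{proof}

\subsection{Irregular case}

\begin{proof}[Proof of {\rm b)}]
Take a solution near $z_0$. Put $s=z-z_0$ and mark the values at $z_0$ by the superscript $0$.

\emph{Step 1: normal form at infinity.} An upper triangular series $1+O(\lambda^{-1})$ removes the entry $b$ from \eqref{tri}. By \eqref{inf}, the series $\Lambda_1-\varphi$ and $\Lambda_2$ are $O(1)$. They define formal regular singular systems, so they are equivalent to their sufficiently long truncations. Thus a formal series $\hat T=1+O(\lambda^{-1})$ transforms $L^0$ into a matrix
\[
L^\infty=\diag(\varphi^0+K_1,K_2),
\]
where the $K_i$ are polynomials in $\lambda^{-1}$.

A formal solution of a linear meromorphic equation is the asymptotic expansion of an actual solution in a small enough sector around any direction \cite[Theorem 7.10]{PS}. So there are sectors covering a neighbourhood of infinity, and holomorphic matrices $T_j\sim\hat T$ on them, each transforming $L^0$ into $L^\infty$. We may assume that only consecutive sectors meet, and that their closed overlaps avoid the rays $\operatorname{Re}\lambda^d=0$.

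The matrix $T_j^{-1}T_{j+1}-1$ has zero asymptotic expansion. Its diagonal entries solve regular singular systems, so they vanish. Its off-diagonal entries are solutions of regular singular systems multiplied by $\exp\bigl(\pm\int\varphi^0d\lambda/2\lambda\bigr)$. Each of them is therefore either zero or $O(e^{-C|\lambda|^d})$ with $C>0$.

Using cut-off functions, glue the $T_j$ into a smooth invertible matrix $T$ on $\mathbb C$ with $T\sim\hat T$ at infinity. Then both
\[
\omega=T^{-1}\bar\partial T\qquad\text{and}\qquad T^{-1}L^0T-2\lambda T^{-1}T_\lambda-L^\infty
\]
are $O(e^{-C|\lambda|^d})$ at infinity, together with their derivatives, possibly with a smaller $C$.

\emph{Step 2: the deformation.} Since $d\ge2$, the matrix $\omega_s=e^{s\lambda E}\omega e^{-s\lambda E}$ decays in the same way for every $s$. Consider the problem
\[
\bar\partial M=M\omega_s,\qquad M\to1\quad(\lambda\to\infty).
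\]
It is equivalent to $M=1+\mathcal C(M\omega_s)$, where $\mathcal C$ is the Cauchy transform on the plane. The operator $M\mapsto\mathcal C(M\omega_s)$ is compact on bounded continuous functions and is entire in $s$. At $s=0$ the homogeneous equation has only the zero solution, because $MT^{-1}$ is then entire and vanishes at infinity. By the analytic Fredholm theorem, $M$ is meromorphic in $s\in\mathbb C$ and holomorphic at $s=0$, where $M=T$. Since $\tr\omega_s=\tr\omega$, we have $\det M=\det T$. Also $M=1+M_1\lambda^{-1}+O(\lambda^{-2})$, and this expansion can be differentiated.

The matrix $\hat\Psi=Me^{s\lambda E}T^{-1}$ is entire and invertible in $\lambda$, meromorphic in $s$, and equal to $1$ at $s=0$. Liouville's theorem gives
\[
\hat B=\hat\Psi_z\hat\Psi^{-1}=\lambda E+[M_1,E],\qquad
\hat L=\hat\Psi L^0\hat\Psi^{-1}+2\lambda\hat\Psi_\lambda\hat\Psi^{-1}=-\lambda^dE+\hat L_{d-1}\lambda^{d-1}+\dots+\hat L_0 .
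\]
These matrices satisfy \eqref{lax4} by construction. The matrix $\hat B-\lambda E$ is off-diagonal, and the coefficient at $\lambda^d$ in \eqref{lax4} shows that it is the off-diagonal part of $-\hat L_{d-1}$. With this choice of $\hat B$, equation \eqref{lax4} is a closed system of ordinary differential equations for $\hat L$.

\emph{Step 3: return to the original variables.} Let $\Psi_z=B\Psi$, and let $G=\diag(G_1,G_2)$ solve $G'=\diag(u,k)G$, both with initial value $1$. The matrix $G^{-1}LG$ solves the same closed system as $\hat L$, with the same initial value. Hence $L=G\hat LG^{-1}$ and $\Psi=G\hat\Psi$ near $z_0$.

Put $\Phi=e^{-s\lambda}\Psi=\sum\Phi_j\lambda^j$. By \eqref{rt}, $(r\Phi)'\equiv0$, so $r\Phi\equiv r^0$. This gives
\[
(G_1,\,-uG_2)=rG=\bigl(r^0e^{s\lambda}\hat\Psi^{-1}\bigr)(Z).
\]
So $G_1$ is meromorphic on $\mathbb C$. The equality $B_{21}=1$ gives $G_2=G_1\hat B_{21}^{-1}$. Therefore $G$, $u$, $L$ and all $\Phi_j$ are meromorphic, which proves Case 2.

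It remains to treat $v$ in Case 1. Multiplying $(r\Phi)(Z)=r^0$ by $\bx^0$, we get
\[
r\Phi_0\bx^0=H\Gamma,\qquad \Gamma=1-X\sum_{j\ge1}Z^{j-1}r\Phi_j\bx^0 .
\]
By \eqref{xy}, $\bx=\Phi_0\bx^0g$ for some matrix $g(z)$. Since $r\bx=H$, for invertible $H$ we obtain
\[
\bx=\Phi_0\bx^0\Gamma^{-1}.
\]
Near $z_0$ both sides depend continuously on a scalar shift of $h$, so this identity holds for singular $H$ too. Its right side is meromorphic on $\mathbb C$, because $\Gamma(z_0)=1$. The second entry of $\bx$ is $v$.
\end{proof}

\section{Limiting transitions}\label{slim}

\subsection{From $\PP_6^2$ to $\PP_4^2$}

In $\PP_6^2$ make the substitution
\begin{gather*}
t=-1+4\varepsilon z,\qquad u=\varepsilon V,\qquad v=-\frac{U}{2\varepsilon},\qquad \theta_1=\theta_2=\theta=-\frac1{4\varepsilon^2},\\
\kappa=-2\theta+\frac\gamma2,\qquad \Theta=\kappa+\frac{h_2}2,\qquad Z=-\frac{\varepsilon h_1}2 .
\end{gather*}
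The relation $[Z,\Theta]=Z$ becomes $[h_2,h_1]=-2h_1$. The terms proportional to $\theta$ in the two right sides are
\[
\theta\bigl(2u^2-(1+t)u\bigr)\qquad\text{and}\qquad\theta\bigl((1+t)v-4vu+h_2\bigr).
\]
In the first equation the terms of order $\varepsilon^{-1}$ cancel, because
\[
(u-1)(1-Z)v+v(u-1)^2=uv-2vu+Zv+O(\varepsilon).
\]
Also $w_1=-\frac12UV-\frac14h_1U-\frac12h_2$. Multiply the first equation by $2$ and the second by $-4\varepsilon^2$. As $\varepsilon\to0$ we obtain
\[
V_z=-V^2+3UV-VU+2zV+h_1U+2h_2+\gamma,\qquad U_z=-U^2+2UV-2zU+h_2 .
\]
This is $\PP_4^2$ with arbitrary admissible constants.

\subsection{From $\widetilde\PP_4^1$ to a system of type $\PP_2$}

Let $a$ and $\eta$ be constant matrices with $[\eta,a]=\eta$. Then $\eta$ is nilpotent, so $F=1-\frac12\varepsilon^{-2}\eta$ is invertible. We modify the substitution of \cite{BS2} as follows:
\begin{gather*}
z=\tfrac14\varepsilon^{-3}-\varepsilon x,\qquad u=-\tfrac14\varepsilon^{-3}-\varepsilon^{-1}f,\qquad v=-2\varepsilon gF,\\
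\gamma=\tfrac1{16}\varepsilon^{-6},\qquad h=2aF-\gamma,\qquad X=2\varepsilon F^{-1}\eta .
\end{gather*}
Then $[X,h]=2X$ and $1-Xu=F^{-1}(1+2\eta f)$. Multiply the first equation of $\widetilde\PP_4^1$ by $\varepsilon^2$, and the second by $\frac12F^{-1}$ on the right. The limit $\varepsilon\to0$ is
\begin{equation}\tag*{$\widetilde\PP_2^1$}
\begin{cases}
f_x=-f^2+g+2g\eta f-\frac12x-a\eta,\\
g_x=2fg-g\eta g+a,
\end{cases}
\qquad[\eta,a]=\eta .
\end{equation}
For $\eta=0$ this is the system form of the equation $\PP_2^1$ of \cite{AS}.

It has the Lax representation $L_x=\lambda B_\lambda+[B,L]$ with
\[
B=\begin{pmatrix}0&Y\\-1&2f\end{pmatrix},\qquad
L=\begin{pmatrix}a-2Yf&Y(2\lambda+q)\\-2\lambda-p&2\lambda f+g\eta q\end{pmatrix},
\]
where $Y=\lambda-a\eta$, $p=g(1+2\eta f)$ and $q=2f^2+x-p+2a\eta$. Indeed, since $\lambda-aY=Y(1-a)$, the Lax equation reduces to
\begin{align*}
2f_x&=p-q,& p_x&=a(1+2\eta f)+2fp-g\eta q,\\
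q_x&=1-a+g\eta q-2fa\eta-2qf,& (g\eta q)_x&=a\eta q+2[f,g\eta q]-pa\eta .
\end{align*}
The first two relations follow at once from $\widetilde\PP_2^1$. The third follows from them and from $[p+q,f]=2[a\eta,f]$. The fourth follows from the third, the equation for $g$, and $[\eta,a]=\eta$.

\section{Conclusion}

The relation between the constants of $\PP_4^2$ is the condition for $\sigma\lambda\partial_\lambda-\Theta$ to preserve the right ideal generated by $\lambda-Z$. It involves only the point $\lambda=0$. This is why the same pair of constants occurs in systems of every order, with Fuchsian as well as irregular linear problems.

\subsection*{Outlook}

We make no classification claim, and several questions remain. We have not found a polynomial extension of $\PP_4^0$ by a second constant, or a polynomial system of type $\PP_6$ that degenerates to $\widetilde\PP_4^1$ with $X\ne0$. Theorem \ref{tm} does not cover $\widetilde\PP_2^1$, whose linear problem is ramified at infinity. It would also be useful to compare the cases $X=0$ and $Z=0$ of Theorem \ref{t4} with the hierarchies of \cite{GP}, with which they may overlap.

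\end{document}
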